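\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}

\title{The Statistical Limits of the No Self-Censoring Model for Non-Monotone Missing Not at Random Binary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The no self-censoring (NSC) assumption identifies the joint distribution of $K$ outcomes that are missing non-monotonically and not at random. It has been proposed as a benchmark in place of missing at random (MAR), and recent work has sought methods that make it usable when $K$ is large. We determine how much data the assumption itself requires. If binary outcomes are missing independently at rate $\rho$, the minimax sample size for one marginal probability is $K^{(2\rho+o(1))K}$. Below this threshold, no estimator improves asymptotically on the worst-case error attainable with no assumption about missingness. For the same observed-data distributions, MAR requires only $e^{O(K)}$ records. We obtain a corresponding result for general distributions of missingness patterns, and show that a large fraction of complete cases does not remove the difficulty. We then consider sensitivity analysis. At every sparse NSC distribution, self-censoring log odds ratios as small as $e^{-c\sqrt K}$ can move a mean to either of its no-assumption bounds. Finally, we show that both problems disappear if the true distribution is assumed to be sparse. All fully conditional distributions can then be estimated in polynomial time at rate $\sqrt{(\log K)/n}$, with an unknown graph and without complete cases.
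\end{abstract}

\section{Introduction}

Participants in longitudinal studies often miss a visit and return later, for reasons related to the outcomes under study. The resulting patterns are non-monotone, and the missing at random (MAR) assumption is then hard to justify \citep{robinsgill}. A prominent alternative is the no self-censoring (NSC) model \citep{shpitser,sadinle,malinsky}. It makes each outcome independent of its own missingness indicator, given the other outcomes and their indicators. The model identifies the full-data distribution without restricting the observed data. It also contains every directed acyclic graph model of missingness in which the full-data distribution is identified \citep{nabi}.

The main obstacle to using NSC has been the number $K$ of outcomes. \citet{ren} point out that the weighting estimator of \citet{malinsky} involves $O(3^K)$ estimating equations, and replace it by multiple imputation based on $K$ fully conditional specification (FCS) regressions. They recommend NSC as a benchmark, anchor a sensitivity analysis at it, and suggest machine learning as protection against misspecified regressions. Deep generative models have since been developed under a related assumption \citep{xie}. The guarantees in this literature hold $K$ fixed. They leave open whether the obstacle belongs to particular algorithms or to the assumption, and whether NSC being nearly true makes its conclusions nearly correct.

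In this paper, we answer both questions for binary outcomes. Our main result shows that, in the minimax sense, $n$ records allow NSC to be used only for patterns with at most about $\log n/(2\log K)$ missing values. When a fixed fraction of values is missing, the required sample size is therefore superexponential in $K$. This exceeds every fixed power of the number $3^K$ of observable cells, and it persists when every one of those cells is estimated with vanishing relative error. We next show that instability is not confined to specially constructed data. At every sparse NSC distribution, departures smaller than any power of $1/K$ are compatible with the entire no-assumption range of answers \citep{manski}. Last, we give an estimator that is accurate and stable when sparsity is assumed of the true distribution.

To our knowledge, these are the first sharp bounds on the dependence on $K$ of estimation under NSC. Several earlier ideas are related. \citet{robinsritov} showed that identification need not permit estimation with high-dimensional covariates, and \citet{shah} concealed a common cause within a rich conditioning variable. In those problems the difficulty lies in learning the observed-data distribution. Here it lies in the map from that distribution to the answer. The conditioning of such maps has been studied for causal effects by \citet{schulman} and \citet{gordon}, and \citet{verchand} study limits of high-dimensional estimation under a different, contamination-type model of missingness. On the positive side, Markov random fields can be learned when entries are erased independently of the data \citep{hamilton,goel}, and \citet{scharfstein} use Markov restrictions with a different identifying assumption. Our estimator combines the neighborhood search of \citet{bresler} with the identification formula of \citet{sadinle}.

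In Section 2, we review NSC, determine its sample size requirement and compare it with that of MAR. We then study sensitivity analysis and estimation under sparsity. In Section 3, we apply the results to a trial with auxiliary variables. Section 4 discusses their scope.

\section{Methods}

Let $Y\in\{0,1\}^K$ be the outcomes and $M\in\{0,1\}^K$ the missingness indicators, with $M_k=1$ when $Y_k$ is missing. We call $X_k=(Y_k,M_k)$ item $k$, and write $|m|$ for the number of missing values in pattern $m$. The data are $n$ independent copies of $O=(M,Y_{(M)})$, where $Y_{(M)}$ is the observed part of $Y$. A subscript that is a set restricts a vector to those items. Laws of $X$ are strictly positive unless stated otherwise. We write $p(o)$ for the probability of an observable cell, and compare observed laws through
$$
d(p,q)=\max_o|\log\{p(o)/q(o)\}|.
$$

\subsection{No Self-Censoring Model}

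For a function $f$ of $x$, let $\nabla_kf=f(1,1)-f(1,0)-f(0,1)+f(0,0)$, where the displayed arguments are $(y_k,m_k)$ and the other items are held fixed. Then $\nabla_k\log p$ is the log odds ratio between $Y_k$ and $M_k$ given all other items. Define
$$
\Gamma(p)=\max_k\|\nabla_k\log p\|_\infty .
$$
The law $p$ is NSC exactly when $\Gamma(p)=0$.

We call $f$ \emph{admissible} if $\nabla_kf=0$ for every $k$. Multiplying an NSC law by $e^f$ with $f$ admissible, and normalizing, gives another NSC law. Any function of $(y_I,m_J)$ with $I\cap J=\emptyset$ is admissible. So are linear combinations of admissible functions, and products of admissible functions of disjoint sets of items.

\citet[Theorems 1 and 2]{sadinle} show that every positive observed law is induced by an NSC law, which we call its \emph{NSC extension}. It has the form $\exp\{\sum_{m'\le m}\lambda_{m'}(y_{(m')})\}$. The functions $\lambda_m$ are found in increasing order of $|m|$ by matching the observed cells. The following lemma implies that the extension is unique, and bounds how fast errors grow along this recursion.

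\begin{lemma}\label{lem}
If $d(p,q)\le\epsilon$ and $\Gamma(p)+\Gamma(q)\le\gamma$, then for all $(y,m)$,
$$
|\log\{p(y,m)/q(y,m)\}|\le 2^{|m|+1}\,|m|!\,(\epsilon+\gamma).
$$
\end{lemma}

\begin{proof}
Let $g=\log(p/q)$ and $e_j=\max_{y,\,|m|=j}|g(y,m)|$, so that $e_0\le\epsilon$. Suppose $|m|=j$ and $m_k=1$. The change in $g$ caused by flipping $y_k$ is within $\gamma$ of the same change with $m_k$ set to $0$. It is therefore at most $2e_{j-1}+\gamma$ in absolute value. Hence $g$ varies by at most $j(2e_{j-1}+\gamma)$ over the completions of an observable cell $o$ with pattern $m$.

The number $\log\{p(o)/q(o)\}=\log E_q(e^g\mid o)$ lies between the smallest and largest of these values. Thus $e_j\le\epsilon+j(2e_{j-1}+\gamma)$. Dividing by $2^jj!$ and summing gives $e_j/(2^jj!)\le e^{1/2}(\epsilon+\gamma/2)$.
\end{proof}

\subsection{Sample Size under NSC}

We now show that the factorial growth in Lemma \ref{lem} really occurs, and that it affects a parameter as simple as $\theta(p)=p(Y_1=1)$. Fix $b\in(0,1)$. For each $K$, let $\mu$ be any law of $M$ with $\min_m\mu(m)\ge b^K$. Let $\mathcal N_\mu$ be the class of NSC laws with $M\sim\mu$ and
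\begin{equation}\label{cells}
p(o)\ge 4^{-K}\mu(m)\quad\text{for every observable cell } o=(m,y_{(m)}).
\end{equation}
Under (\ref{cells}), $e^{O(K)}$ records suffice to estimate every observable cell with vanishing relative error. Any further cost cannot be blamed on empty cells.

The minimax risk, with $\mu$ known, is
$$
\mathcal R_n=\inf_{\hat\theta}\sup_{p\in\mathcal N_\mu}E_p|\hat\theta-\theta(p)|.
$$
We also consider the widest sensitivity interval with unlimited data, denoted by $\mathcal W_\gamma$. This is the supremum of $|\theta(p)-\theta(p')|$ over pairs with $\Gamma(p),\Gamma(p')\le\gamma$ that share the observed law of some member of $\mathcal N_\mu$. Both quantities are governed by
$$
T(t)=\mu(M_1=1,\ |M|\ge tK).
$$

\begin{theorem}\label{main}
Fix $\tau\in(0,1)$ and $0<\eta<\min(\tau,1-\tau)$. Let $K\to\infty$ with $n=K^{(2\tau+o(1))K}$ and $\gamma=K^{-(\tau+o(1))K}$. Then
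\begin{align*}
T(\tau+\eta)-o(1)&\le 2\mathcal R_n\le T(\tau-\eta)+o(1),\\
T(\tau+\eta)-o(1)&\le \mathcal W_\gamma\le T(\tau-\eta)+o(1).
\end{align*}
\end{theorem}

In words, NSC recovers $Y_1$ on average in records with fewer than $\tau K$ missing values, and in the worst case says nothing about it in the other records where it is missing. The lower bound uses a sinusoid whose amplitude is multiplied by nearly $K$ with each missing value, and which is kept invisible by centering the missing outcomes suitably. This construction was suggested by Abel--Goncharov interpolation, where a sinusoid escapes detection because its successive derivatives vanish at alternating points \citep{schoenberg}.

\begin{proof}
\emph{Step 1: upper bounds.} By Hoeffding's inequality, all $3^K$ empirical cell frequencies are within $\sqrt{K/n}$ of their means with probability at least $1-2(3/e^2)^K$. On this event, the NSC extension $\hat p$ of the empirical law satisfies
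$$
d(\hat p,p)\le 2(4/b)^K\sqrt{K/n}=K^{-(\tau+o(1))K}.
$$
Lemma \ref{lem} gives $\hat p/p\to1$ uniformly over cells with $|m|<(\tau-\eta)K$.

Split $\theta(p)$ into contributions from three events: $\{M_1=0\}$, $\{M_1=1,|M|<(\tau-\eta)K\}$, and the remainder. The first two are estimated by $\hat p$ with error $o(1)$. The third lies in $[0,T(\tau-\eta)]$, and we estimate it by the midpoint. If some cell is empty, we report $1/2$. This bounds $\mathcal R_n$. The same splitting, with $\epsilon=0$ in Lemma \ref{lem}, bounds $\mathcal W_\gamma$.

\emph{Step 2: a rapidly growing admissible function.} Let $R=\{2,\ldots,K\}$ and $L=K-1$. Let $N$ be the smallest odd integer with $N\ge K/\log K$, and put $\varphi=\pi/(2N)$ and $\tilde y_k=2y_k-1$. For a constant $a_0>0$ chosen later, define
$$
U(x_R)=a_0\,\mathrm{Re}\prod_{k\in R}(\tilde y_k+\mathrm i\,m_k\cot\varphi).
$$
Each factor is additive in $y_k$ and $m_k$, so $U$ is admissible.

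A factor with $m_k=1$ equals $\mathrm i e^{-\mathrm i\varphi\tilde y_k}/\sin\varphi$. Write $j=|m_R|$, let $w$ be the number of ones among the missing outcomes in $R$, and let $\chi\in\{-1,1\}$ be the product of the observed $\tilde y_k$, $k\in R$. Then
\begin{equation}\label{U}
U=\chi\,u_j(w),\qquad u_j(w)=a_j\cos\left[\frac{\pi}{N}\left\{w-\frac{j(N+1)}2\right\}\right],\qquad a_j=\frac{a_0}{(\sin\varphi)^{j}}.
\end{equation}
Since $N$ is odd, $u_j$ attains the values $\pm a_j$ at integers, which we call peaks. Consecutive peaks are $N$ apart and have opposite signs.

\emph{Step 3: a law under which $U$ is invisible.} We claim that for large $K$, any $a_0$, and $8N\le j\le L$, there is $t_j\in[3/8,5/8]$ such that
\begin{equation}\label{balance}
E\sinh u_j(W)=0\quad\text{when } W\sim\Bin(j,t_j).
\end{equation}
Take consecutive peaks $w_1\le j/2<w_2$. Both ratios $w_l/j$ lie in $[3/8,5/8]$. If $W\sim\Bin(j,w_l/j)$, then $w_l$ is the mode, so $\Pr(W=w_l)\ge1/K$. The sign of $u_j(W)$ can be opposite to that of $u_j(w_l)$ only if $|W-w_l|>N/2$. This has probability at most $2e^{-N^2/(2K)}<1/K$. Because $|\sinh u_j|$ is largest at the peaks, $E\sinh u_j(W)$ has the sign of $u_j(w_l)$. The two signs differ, so the intermediate value theorem gives (\ref{balance}).

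For $j\ge8N$, let $Z_j=E\cosh u_j(W)$ with $W\sim\Bin(j,t_j)$. For $j<8N$, set $t_j=1/2$ and $Z_j=1$. With $j_k=1+|m_{R\setminus\{k\}}|$, define
\begin{equation}\label{q}
q(y,m)=\mu(m)\cdot\frac12\prod_{k\in R}t_{j_k}^{\,y_k}(1-t_{j_k})^{1-y_k}.
\end{equation}
The $k$th factor depends only on $(y_k,m_{-k})$, so $q$ is NSC. Also $q(o)\ge(3/8)^K\mu(m)$.

Given $M=m$, the outcomes are independent, and each missing outcome in $R$ has success probability $t_j$. Put $a_*=a_{8N}$. By (\ref{U}) and (\ref{balance}), for either value of $\chi$,
\begin{equation}\label{invisible}
E_q(e^{\pm U}\mid O,Y_1)=Z_j\quad\text{if } j\ge8N.
\end{equation}
If $j<8N$, then $|U|\le a_*$, so (\ref{invisible}) holds up to a factor in $[e^{-a_*},e^{a_*}]$.

\emph{Step 4: two NSC laws with different means.} The function
$$
g=(y_1+m_1-1)U+(y_1-1)\log Z_j-m_1\log\{(Z_j+Z_j^{-1})/2\}
$$
is admissible, because $j$ depends only on $m_R$. For $j\ge8N$, equation (\ref{invisible}) gives
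\begin{equation}\label{tilt}
E_q(e^g\mid O,Y_1)=
\begin{cases}
1,&M_1=0,\\
2/(1+Z_j^2),&M_1=1,\ Y_1=0,\\
2Z_j^2/(1+Z_j^2),&M_1=1,\ Y_1=1.
\end{cases}
\end{equation}
For $j<8N$, the same holds up to a factor in $[e^{-a_*},e^{a_*}]$. The last two values in (\ref{tilt}) average to one. Hence
$$
p_1(y,m)=q(y,m)\,e^{g}/E_q(e^g\mid M=m)
$$
is an NSC law with $M\sim\mu$ and $d(p_1,q)\le2a_*$. Let $p_0$ be its image under $y_1\mapsto1-y_1$. This map preserves $q$, so $d(p_0,q)\le2a_*$, and $\theta(p_0)=1-\theta(p_1)$.

Put $J=\lceil(\tau+\eta)K\rceil-1$, which exceeds $8N$ for large $K$. Choose $a_0$ so that $a_J=K^2$. Then
$$
a_*=K^2(\sin\varphi)^{J-8N}=K^{-(\tau+\eta+o(1))K}.
$$
In particular, $p_0$, $p_1$ and $q$ belong to $\mathcal N_\mu$ for large $K$.

For $j\ge J$, retaining a single peak gives $Z_j\ge(3/8)^K\cosh(K^2)\to\infty$. By (\ref{tilt}), $p_1(Y_1=1\mid m)\to1$ uniformly over patterns with $m_1=1$ and $|m|\ge(\tau+\eta)K$. Since $Z_j\ge1$ always, $p_1(Y_1=1\mid m)\ge e^{-2a_*}/2$ for every pattern. Therefore
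\begin{equation}\label{gap}
\theta(p_1)-\theta(p_0)=2\theta(p_1)-1\ge T(\tau+\eta)-o(1).
\end{equation}

\emph{Step 5: lower bounds.} The Kullback--Leibler divergence between the observed laws of $p_0$ and $p_1$ is at most their $\chi^2$ divergence, which is at most $(e^{4a_*}-1)^2$. Since $na_*^2\to0$, the total variation distance $\mathrm{TV}$ between the laws of the two samples tends to zero. By Le Cam's two-point inequality, $2\mathcal R_n\ge\{\theta(p_1)-\theta(p_0)\}(1-\mathrm{TV})$, and (\ref{gap}) gives the bound on $\mathcal R_n$.

For $l=0,1$, the law $p_l(x)q(o)/p_l(o)$ has exactly the observed law of $q$. It satisfies $\Gamma\le8a_*\le\gamma$, and its value of $\theta$ is within $O(a_*)$ of $\theta(p_l)$. This gives the bound on $\mathcal W_\gamma$.
\end{proof}

\begin{corollary}\label{iid}
Suppose the indicators $M_k$ are independent with common mean $\rho\in(0,1)$, and let $n$ and $\gamma$ be as in Theorem \ref{main}. If $\tau<\rho$, then $\mathcal R_n\to\rho/2$ and $\mathcal W_\gamma\to\rho$. If $\tau>\rho$, then both tend to zero.
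\end{corollary}

\begin{proof}
By the law of large numbers, $T(t)\to\rho$ for $t<\rho$ and $T(t)\to0$ for $t>\rho$. Apply Theorem \ref{main} with $b=\min(\rho,1-\rho)$ and small $\eta$.
\end{proof}

The value $\rho/2$ is the limiting worst-case error obtained by setting every missing $Y_1$ to $1/2$. Below the threshold $n=K^{2\rho K}$, no weighting, imputation or machine learning method does better over $\mathcal N_\mu$.

\subsection{Comparison between NSC and MAR}

Like NSC, MAR is compatible with every positive observed law on a finite sample space \citep{gill}. The two assumptions can therefore be compared on exactly the same observed laws. The following standard likelihood argument shows that MAR is far less demanding.

\begin{proposition}\label{mar}
If $p$ is MAR and $p(o)\ge c_K$ for all $o$, the maximum likelihood estimator that ignores the missingness mechanism satisfies $E|\hat\theta-\theta(p)|\le2\{3^K/(nc_K)\}^{1/2}$.
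\end{proposition}

\begin{proof}
Write the observed law as $P(o)=f(y_{(m)})\pi(m\mid y_{(m)})$, where $f$ is the law of $Y$. Let $\hat P$ be the empirical law, and let $\hat f$ maximize $\sum_o\hat P(o)\log f(y_{(m)})$. Then $Q=\hat f\pi$ is a probability law with $\mathrm{KL}(\hat P\|Q)\le\mathrm{KL}(\hat P\|P)\le\chi^2(\hat P\|P)$.

The squared Hellinger distance $H^2(P,Q)=\sum(\sqrt P-\sqrt Q)^2$ is bounded by the Kullback--Leibler divergence. The triangle inequality therefore gives $H^2(P,Q)\le4\chi^2(\hat P\|P)$. Keeping only the complete-case cells gives $H^2(P,Q)\ge c_KH^2(f,\hat f)$. Finally, $|\hat\theta-\theta|\le H(f,\hat f)$ and $E\chi^2(\hat P\|P)\le3^K/n$.
\end{proof}

With $c_K=(b/4)^K$, the MAR risk vanishes once $n\gg(12/b)^K$.

In Corollary \ref{iid}, complete cases are exponentially rare. Weighting theory instead assumes that $p(M=0\mid Y)$ is bounded away from zero \citep{malinsky}. This condition does not repair NSC.

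\begin{proposition}\label{pos}
For large $K$, there are NSC laws $p_+$ and $p_-$ with $p_\pm(M=0\mid Y)\ge1/2$ and $p_\pm(o)\ge32^{-K}$ for all $o$, such that
$$
\theta(p_+)-\theta(p_-)\ge1/20,\qquad d(p_+,p_-)\le K^{-(1+o(1))K}.
$$
Consequently, for fixed $\eta>0$ and $n\le K^{(2-\eta)K}$, every estimator has risk at least $1/40-o(1)$ at one of them.
\end{proposition}

\begin{proof}
Let $\mu$ give mass $1/8$ to the all-missing pattern $\mathbf 1$, mass $8^{-K}$ to each other incomplete pattern, and the rest to $0$. Use Steps 2 and 3 above with $a_L=1/2$. Then $|U|\le1/2$ and $a_*=K^{-(1+o(1))K}$. Choose a positive peak $w^*$ of $u_L$ within $N$ of $L/2$. In (\ref{q}), replace $t_{j_k}$ by $w^*/L$ whenever $m_1=1$ or $j_k<8N$. The law $q$ remains NSC, and now $q(y\mid0)=q(y\mid\mathbf 1)\ge(3/8)^K$.

Define NSC laws with $M\sim\mu$ by $p_\pm(y\mid m)\propto q(y\mid m)e^{\pm\tilde y_1U}$. The expectation $E_q(e^{\pm\tilde Y_1U}\mid O)$ is a function of $M$ alone in two cases. If $M_1=0$ and $j\ge8N$, this follows from (\ref{invisible}). If $M_1=1$, the expectation equals $E_q(\cosh U\mid O)$, which does not involve $\chi$. In the remaining case it lies in $[e^{-a_*},e^{a_*}]$. Thus $d(p_\pm,q)\le2a_*$, which gives the stated bounds on the cells and on $d(p_+,p_-)$.

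Given $Y=y$, the odds of an incomplete record are at most
$$
\frac{(e/8)\,q(y\mid0)+4^{-K}}{\{7/8-o(1)\}\,q(y\mid0)}\le\frac e7+o(1)<1.
$$
Under $q(\cdot\mid\mathbf 1)$, we have $\chi=1$ and $W-w^*=O_p(\sqrt K)=o_p(N)$. Hence $U\to1/2$ in probability, and $E_{p_\pm}(\tilde Y_1\mid M=\mathbf 1)\to\pm\tanh(1/2)$. All other patterns contribute $o(1)$ to the difference in means. Therefore $\theta(p_+)-\theta(p_-)\to\tanh(1/2)/8>1/20$. The risk bound follows as in Step 5.
\end{proof}

\subsection{Sensitivity Analysis under NSC}

The observed laws in Theorem \ref{main} were specially designed. We now show that small departures from NSC matter even when the data have a simple form.

Let $\mathcal S(D,\delta)$ be the class of laws with two properties. First, $p(x_k\mid x_{-k})\ge\delta$ for all $k$ and $x$. Second, this conditional law depends on the other items only through the neighbors $\partial k$ of $k$ in some undirected graph of maximum degree at most $D$. We call these laws \emph{sparse}. They include independent items and finite-order Markov chains whose transition probabilities are bounded away from zero.

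Write $\partial A$ for the neighbors of a set $A$ that lie outside it. For positive laws, the local Markov property implies $p(x_A\mid x_{-A})=p(x_A\mid x_{\partial A})$ \citep{lauritzen}. The chain rule gives $p(x_A\mid x_{-A})\ge\delta^{|A|}$.

\begin{theorem}\label{sens}
Fix $D$, $\delta$, $s$ and $\eta\in(0,1)$. There are $c>0$ and $K_0$ such that the following holds for $K\ge K_0$. Let $q\in\mathcal S(D,\delta)$ be NSC, and let $A$ be a set of $s$ items. Let $q^*$ be any law of $X_A$, possibly with zeros, under which $O_A$ has the same law as under $q$. Then there is a law $p$ of $X$ such that
\begin{enumerate}
\item $p$ and $q$ have exactly the same observed law;
\item $\Gamma(p)\le e^{-c\sqrt K}$;
\item the law of $X_A$ under $p$ is within $\eta$ of $q^*$ in total variation.
\end{enumerate}
Moreover, there is an NSC law $p'$ with $\|\log(p'/p)\|_\infty\le e^{-c\sqrt K}$.
\end{theorem}

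The proof uses the missing values of the other items as a source of unobserved Gaussian noise. The noise enters admissibly, but averaging over it produces self-censoring.

\begin{proof}
Constants $c,C>0$ depend only on $(D,\delta,s,\eta)$ and may change from line to line. We take $K$ large throughout.

\emph{Step 1: the target likelihood ratio.} Let $\psi(\cdot\mid o_A)$ be the conditional law of the missing outcomes in $A$ under $q^*$, mixed with the uniform law with weight $\eta/2$. Put $\bar A=A\cup\partial A$ and
$$
\ell(x_{\bar A})=\frac{\psi(y_{A,\mathrm{mis}}\mid o_A)}{q(y_{A,\mathrm{mis}}\mid o_A,x_{\partial A})}.
$$
Then $c\le\ell\le C$ and $E_q(\ell\mid O_A,X_{-A})=1$. Under the law $q\ell$, the distribution of $X_A$ is within $\eta/2$ of $q^*$.

Let $R$ be the complement of $\bar A$, let $L=|R|\ge K/2$, and put $\kappa=\lceil\sqrt K\rceil$. A \emph{probe} draws $\kappa$ items from $R$ uniformly with replacement. It succeeds if at least $\delta\kappa$ of the draws are missing. Let $v=v(m_R)$ be the probability of success. By Hoeffding's inequality,
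\begin{equation}\label{probe}
v\le e^{-\delta^2\kappa/2}\ \text{ if }|m_R|\le\delta L/2,\qquad
1-v\le e^{-\delta^2\kappa/2}\ \text{ if }|m_R|\ge3\delta L/2.
\end{equation}
Under $q$, $|M_R|$ stochastically dominates $\Bin(L,2\delta)$, so $E_q(1-v)\to0$. The function $\ell_v=1+v(\ell-1)$ satisfies
\begin{equation}\label{ellv}
E_q(\ell_v\mid O)=1,\qquad E_q|\ell_v-\ell|\to0.
\end{equation}

\emph{Step 2: a series for $\log\ell_v$.} For $v\in[0,1]$,
$$
\log(1+vu)=
\begin{cases}
\displaystyle-\sum_{r\ge0}v^{r+1}\,\frac{|u|^{r+1}}{r+1},&-1<u\le0,\\[2ex]
\displaystyle\sum_{r\ge0}v(1-v)^r\int_0^u\frac{t^r}{(1+t)^{r+1}}\,dt,&u>0.
\end{cases}
$$
The second formula follows by expanding the integrand of $\int_0^uv\{1+t-(1-v)t\}^{-1}dt$. For each value $z$ of $x_{\bar A}$, take $u=\ell(z)-1$. The coefficients are at most $Ce^{-cr}$. Keeping only the terms with $r<\lfloor\delta L/(4\kappa)\rfloor$ therefore causes an error of at most $e^{-c\sqrt K}$.

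Each of $v^{r+1}$ and $v(1-v)^r$ is the probability of an event involving $r+1$ independent probes. In the retained terms, these probes inspect at most $\delta L/4$ items. Writing each probability as an average over the draws gives
\begin{equation}\label{series}
\log\ell_v=\sum_z\xi_z\,1(x_{\bar A}=z)\,w_z+O(e^{-c\sqrt K}),\qquad
w_z=\sum_\alpha\pi_{z\alpha}\,\phi_{z\alpha}(m_{S_{z\alpha}}).
\end{equation}
Here the sums are finite, $\xi_z=\pm1$, and $\phi_{z\alpha}$ takes values in $\{0,1\}$. The sets $S_{z\alpha}\subset R$ have size at most $\delta L/4$. The weights satisfy $\pi_{z\alpha}\ge0$ and $\sum_{z,\alpha}\pi_{z\alpha}\le C$, and $w_z\le Cv$.

\emph{Step 3: admissible noise.} Take independent standard normal variables $\zeta_{z\alpha}(y')$, one for each $z$, $\alpha$ and $y'\in\{0,1\}^{R\setminus S_{z\alpha}}$. Define
$$
U_z(x_R)=\sum_\alpha\sqrt{\pi_{z\alpha}}\;\phi_{z\alpha}(m_{S_{z\alpha}})\,\zeta_{z\alpha}(y_{R\setminus S_{z\alpha}}).
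$$
Every realization of $U_z$ is admissible. At a fixed $x_R$, it is centered normal with variance $w_z$.

Factor $1(x_{\bar A}=z)=I_z(y_{\bar A})I'_z(m_{\bar A})$ into two indicators, and set
$$
G=\sum_z(I_z+\xi_zI'_z)U_z,\qquad g=G-\frac12\sum_z(I_z+I'_z)w_z.
$$
Then $g$ is admissible. The variance of $G(x)$ is
\begin{equation}\label{var}
\sigma^2=\sum_z(I_z+I'_z+2\xi_zI_zI'_z)w_z\le Cv,
\end{equation}
which depends only on $(x_{\bar A},m_R)$.

\emph{Step 4: averaging over missing values.} We claim that some realization satisfies, for all $(x_{\bar A},o_R)$,
\begin{equation}\label{lln}
\left|\log E_q(e^G\mid x_{\bar A},o_R)-\sigma^2/2\right|\le e^{-c\sqrt K}.
\end{equation}
Put $\Lambda=3\sqrt K$. The event $\mathcal E$ that $|G|\le\Lambda\sigma$ at every $x$ has probability at least $1-2\cdot4^Ke^{-9K/2}$. On $\mathcal E$, (\ref{probe}) and (\ref{var}) give (\ref{lln}) whenever $|m_R|\le\delta L/2$.

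Now fix $(x_{\bar A},o_R)$ with $|m_R|>\delta L/2$, and let $\nu$ be the conditional law of $Y_R$ under $q$. Each set $R\setminus S_{z\alpha}$ contains at least $\delta L/4$ missing outcomes. Each of these takes a given value with conditional probability at most $1-\delta$. Hence
$$
\nu(Y_{R\setminus S_{z\alpha}}=y')\le(1-\delta)^{\delta L/4}\quad\text{for all }y'.
$$
Consider $F=E_\nu\exp\{\min(G,\Lambda\sigma)\}$ as a function of the normal variables. Its partial derivative in $\zeta_{z\alpha}(y')$ exists almost everywhere and is at most $2\sqrt{\pi_{z\alpha}}\,e^{\Lambda\sigma}\nu(Y_{R\setminus S_{z\alpha}}=y')$ in absolute value. Its squared Lipschitz constant therefore satisfies
$$
\mathrm{Lip}(F)^2\le Ce^{2\Lambda\sigma}(1-\delta)^{\delta L/4}\le e^{-cK}.
$$
The Gaussian concentration inequality states that $\Pr\{|F-EF|>\Lambda\,\mathrm{Lip}(F)\}\le2e^{-\Lambda^2/2}$ \citep[Theorem 5.6]{boucheron}. Also, with $\Phi$ the standard normal distribution function,
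$$
0\le e^{\sigma^2/2}-EF\le e^{\sigma^2/2}\Phi(\sigma-\Lambda)\le e^{-cK}.
$$
On $\mathcal E$, the truncation in $F$ has no effect. A union bound over at most $4^K$ values of $(x_{\bar A},o_R)$ proves (\ref{lln}).

\emph{Step 5: conclusion.} Fix such a realization. By (\ref{series}), (\ref{var}) and (\ref{lln}),
$$
E_q(e^g\mid X_{\bar A},O_R)=\ell_v\exp\{O(e^{-c\sqrt K})\}.
$$
By (\ref{ellv}), $|\log E_q(e^g\mid O)|\le e^{-c\sqrt K}$. Define
$$
p=q\,e^g/E_q(e^g\mid O),\qquad p'=q\,e^g/E_q(e^g).
$$
Then $p'$ is NSC and $p$ has the observed law of $q$. After decreasing $c$, both $\|\log(p'/p)\|_\infty$ and $\Gamma(p)\le4\|\log(p'/p)\|_\infty$ are at most $e^{-c\sqrt K}$. The law of $X_A$ under $p$ is within $o(1)$ of its law under $q\ell_v$. By (\ref{ellv}) and Step 1, it is within $\eta/2+o(1)$ of $q^*$.
\end{proof}

For $f:\{0,1\}^A\to[0,1]$, let $\underline\theta$ and $\overline\theta$ be the no-assumption bounds on $Ef(Y_A)$. They are obtained by filling in the missing outcomes of each record so as to minimize or maximize $f$.

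\begin{corollary}\label{ci}
In the setting of Theorem \ref{sens}, laws with the observed law of $q$ and $\Gamma\le e^{-c\sqrt K}$ give values of $Ef(Y_A)$ within $\eta$ of both $\underline\theta$ and $\overline\theta$. Suppose also that $n\le e^{c\sqrt K}$, and that a confidence interval has coverage at least $1-\alpha$ at every NSC law. Then under $q$ its length is at least $\overline\theta-\underline\theta-3\eta$ with probability at least $1-2\alpha-o(1)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{sens} to the two extreme choices of $q^*$. Each resulting NSC law $p'$ has $d(p',q)\le e^{-c\sqrt K}$. The sample therefore has Kullback--Leibler divergence $O(ne^{-2c\sqrt K})=o(1)$ from a sample drawn under $q$. Under $q$, the interval covers each of the two corresponding means with probability at least $1-\alpha-o(1)$.
\end{proof}

\subsection{Imputation under Sparse NSC}

Theorem \ref{sens} starts from a sparse law but allows the alternatives to be unrestricted. We now assume that the true law is sparse, with an unknown graph. The targets are the models needed for FCS imputation,
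$$
h_k(x)=\log p(x_k\mid x_{-k}).
$$

The idea is to confine the NSC recursion to a small set of items by selecting records in which its boundary is observed. For a set $B$, let $E_B$ be the event that all outcomes in $B$ are observed and equal to zero. Algorithm \ref{alg} avoids selecting a graph, so it needs no lower bound on the strength of an edge.

\begin{algorithm}[ht]
\caption{Estimation of $h_k(x)$ under sparse NSC}\label{alg}
\begin{algorithmic}[1]
\State For disjoint sets $A\ni k$ and $B$, compute the empirical law of $O_A$ among the records in $E_B$.
\State Let $\hat Q_{A,B}$ be its NSC extension, or the uniform law if a cell is empty.
\State With $A=\{k\}\cup A_1\cup A_2$ and $B=B_1\cup B_2$, return
$$
\hat h_k(x)=\min_{A_1}\max_{A_2}\min_{B_1}\max_{B_2}\ \log\hat Q_{A,B}(x_k\mid x_{A\setminus\{k\}}),
$$
where $|A_1|,|A_2|\le D$, and $B_1,B_2$ are disjoint from $A$ and have size at most $D(2D+1)$.
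\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{sparse}
Let $p\in\mathcal S(D,\delta)$ with $\Gamma(p)\le\gamma$, and let $\beta\in(0,1)$. Put
$$
D_*=(2D+1)^2,\qquad t=\left\{\frac{D_*\log(4K)+\log(2/\beta)}{2n}\right\}^{1/2}.
$$
If $t\le\delta^{D_*}/2$, then with probability at least $1-\beta$,
$$
\max_k\|\hat h_k-h_k\|_\infty\le\Delta:=2^{2D+3}(2D+1)!\,(4t\delta^{-D_*}+\gamma).
$$
On the same event, the $\hat h_k$ determine a joint law $\hat p$ with $\|\log(\hat p/p)\|_\infty\le4K\Delta$. For fixed $D$, each value $\hat h_k(x)$ is computed in time $nK^{O(D^2)}$.
\end{theorem}

\begin{proof}
There are at most $(4K)^{D_*}$ events that specify the observed state of at most $D_*$ items. Each has probability at least $\delta^{D_*}$. By Hoeffding's inequality, with probability at least $1-\beta$ all their empirical frequencies are within $t$ of the truth. Their logarithms are then within $2t\delta^{-D_*}$ of the truth. We work on this event.

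Call a pair $(A,B)$ in the algorithm \emph{good} if $\partial k\subset A$ and $\partial A\subset B$. For a good pair, the Markov property shows that $Q=p(x_A\mid E_B)$ is the law of $X_A$ given a fixed value of all other items. Hence $\Gamma(Q)\le\gamma$ and $\log Q(x_k\mid x_{A\setminus\{k\}})=h_k(x)$.

Since $|A|+|B|\le D_*$, we have $d(\hat Q_{A,B},Q)\le4t\delta^{-D_*}$. Lemma \ref{lem}, applied to at most $2D+1$ items, gives $\|\log(\hat Q_{A,B}/Q)\|_\infty\le\Delta/2$. Thus every good pair estimates $h_k$ within $\Delta$.

The choices $A_1=\partial k$ and $B_1=\partial A$ force a good pair, whatever $A_2$ and $B_2$ are. Hence $\hat h_k\le h_k+\Delta$. Likewise, the choices $A_2=\partial k$ and $B_2=\partial A$ force a good pair, so $\hat h_k\ge h_k-\Delta$.

For the joint law, let $x^{(k)}$ agree with $x$ on the first $k$ items and equal $(0,0)$ on the others. Then
$$
\log p(x)-\log p(x^{(0)})=\sum_{k=1}^K\{h_k(x^{(k)})-h_k(x^{(k-1)})\}.
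$$
Substituting $\hat h_k$ changes the right side by at most $2K\Delta$. Exponentiating and normalizing defines $\hat p$, and at most doubles this error. Finally, the algorithm visits $K^{O(D^2)}$ pairs, and each requires a table whose size depends only on $D$.
\end{proof}

For fixed $D$ and $\delta$, exact NSC therefore gives the rate $\sqrt{(\log K)/n}$. This rate cannot be improved even for $K$ independent, fully observed outcomes. Of order $K^2\epsilon^{-2}\log K$ records suffice to estimate the full-data law within $\epsilon$ in total variation, and a departure of size $\gamma$ adds $O(K\gamma)$ to this error. The missingness rate may be as large as $1-2\delta$, and the sample need not contain a complete record.

\section{Application}

We apply the results analytically to a design like that of the cocaine treatment trial analyzed by \citet{ren}. Consider one treatment arm with six monthly binary outcomes, forming a set $A$. The endpoint $f(Y_A)$ indicates abstinence in three consecutive months. Let the observed law of the six outcomes be any positive law.

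Suppose the analyst adds $K-6$ auxiliary variables, together with their missingness indicators, to the imputation model. Take the most harmless case. The auxiliary variables are fair coin flips, missing completely at random at rate $\rho\in(0,1)$, and independent of each other and of the trial. The NSC extension of the enlarged observed law is the product of the separate extensions. The NSC value of the abstinence probability is therefore unchanged. This product law lies in $\mathcal S(5,\delta)$ for some $\delta$ that does not depend on $K$.

Nevertheless, Corollary \ref{ci} applies. If the conditional odds ratios between outcomes and their indicators are only known to lie within $1\pm O(e^{-c\sqrt K})$, the range of possible abstinence probabilities approaches the no-assumption bounds. This remains so with unlimited data.

The sensitivity analysis of \citet{ren} takes each such odds ratio to be constant across the values of the other items. It correctly describes that family of models. It does not, however, bound the effect of odds ratios that vary within the same range. If the true law is assumed to be sparse, Theorem \ref{sparse} does supply such a bound.

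\section{Discussion}

NSC is attractive because it is easy to state, identifies the full-data distribution, and leaves the observed data unrestricted. We have shown that these properties do not ensure that it can be used with many outcomes. Each pattern borrows from all patterns with one fewer missing value, and the borrowed errors can reinforce one another. The resulting sample size threshold is $K^{2\rho K}$, whereas MAR needs only exponentially many records. This comparison concerns precision and does not make MAR more plausible.

The results also bear on the use of flexible learners within FCS. No learner is uniformly reliable over the unrestricted model below the threshold, even when every observable cell is well estimated. Restrictions on the dependence structure are therefore part of the scientific assumption, and should be reported as such. Bounded degree is one restriction under which the aim of scaling NSC imputation to large $K$ can be met.

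Our results have several limits. They are asymptotic in $K$ and give no numerical verdict on a study with only six outcomes. The unfavorable laws contain high-order interactions, and we do not keep their itemwise conditional probabilities of response bounded away from zero. In Proposition \ref{pos}, nearly all incomplete records are entirely missing. Theorem \ref{sparse} concerns estimation of the imputation models, and does not address the mixing time of a sampler or the validity of Rubin's variance formula.

Finally, two questions remain open. We do not know the smallest departure for which Theorem \ref{sens} holds at all sparse laws. We have also not settled the case in which every FCS regression has only main effects but involves all the other items. That model lies between the sparse and unrestricted cases, and it would be valuable to know whether polynomially many records suffice for it.

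\end{document}
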